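# Zeros and Algorithms for the Antiferromagnetic Ising Model at the Kesten–Stigum Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic quasipolynomial-time algorithm that approximates the partition function of the antiferromagnetic Ising model on the random $d$-regular graph at every inverse temperature $\beta\le\beta_{\mathsf{KS}}+(\log n/n)^{1/3}$. This range includes the Kesten–Stigum threshold $\beta_{\mathsf{KS}}$ itself, whereas earlier algorithms stay a constant distance below it. For $\beta\le\beta_{\mathsf{KS}}-n^{-1/3+\eta}$ the running time is polynomial, with an exponent that depends only on $\eta$. We also prove the absence of Fisher zeros up to distance $O((\log n/n)^{1/3})$ from the threshold.

## 1 Introduction

The antiferromagnetic Ising model on an $n$-vertex graph $G=(V,E)$ at inverse temperature $\beta\ge0$ has partition function
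$$Z_G(\beta)=\sum_{\sigma\in\{\pm1\}^V}\exp\Big(\beta\sum_{uv\in E}\frac{1-\sigma_u\sigma_v}{2}\Big).$$
We study the following task for a uniformly random $d$-regular graph $G$.

**Problem 1.1 (Approximate Counting).** Given $G$, $\beta$ and $\varepsilon$, compute $Z_G(\beta)$ up to a factor $e^{\pm\varepsilon}$.

On such graphs the model has a spin glass transition [CLMS22] at the Kesten–Stigum threshold
$$\beta_{\mathsf{KS}}=2\operatorname{arctanh}\big(1/\sqrt{d-1}\big).$$
Bencs, Huang, Lee, Liu and Regts [BHLLR26], and independently Chen, Wang and Zhang [CWZ26], treated $\beta\le(1-\delta)\beta_{\mathsf{KS}}$ for fixed $\delta>0$. They showed that $Z_G$ has no zeros near this interval with high probability, and deduced an algorithm with running time $(n/\varepsilon)^{C(d,\delta)}$. The exponent diverges as $\delta\to0$. Their results therefore do not reach the threshold or the critical window around it, whose width is expected to be $n^{-1/3}$.

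### 1.1 Main Results

Throughout, $d\ge3$ is fixed and $n$ is large. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line.

**Theorem 1.2 (Algorithms).** Fix $0<\eta\le1/4$. There is a deterministic algorithm that, with probability $1-O(n^{-1/2})$ over $G$, solves Problem 1.1 for all $\exp(-n^{c\eta})\le\varepsilon\le1$

- (a) in time $(n/\varepsilon)^{C_0/\eta}$ for all $0\le\beta\le\beta_{\mathsf{KS}}-n^{-1/3+\eta}$, where $C_0$ is an absolute constant;
- (b) in time $\exp(C\log^{10}(n/\varepsilon))$ for all $0\le\beta\le\beta_{\mathsf{KS}}+(\log n/n)^{1/3}$.

**Theorem 1.3 (Zeros).** With probability $1-O(n^{-1/2})$, for every $\delta$ with $C(\log n/n)^{1/3}\le\delta\le\beta_{\mathsf{KS}}$, the function $Z_G$ has no zeros in
$$\{\beta\in\mathbb C:\operatorname{dist}(\beta,[0,\beta_{\mathsf{KS}}-\delta])<c\delta\}.$$

For constant $\delta$, Theorem 1.3 recovers the zero-freeness theorem of [BHLLR26], and hence its algorithm. Theorem 1.2 needs a different algorithm. At distance $\delta$ from the threshold, Barvinok's method [Bar16, PR17] computes a number of Taylor coefficients that grows as a power of $1/\delta$, at a cost exponential in that number. We instead approximate the coefficients using determinants.

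**Remark 1.4 (What remains open).** The ideal statement is polynomial time on the whole closed interval $[0,\beta_{\mathsf{KS}}]$. We do not prove this: in the critical window our bound is only quasipolynomial.

**Remark 1.5 (Accuracy).** For $\varepsilon<\exp(-n^{c\eta})$, exhaustive summation is already quasipolynomial in $1/\varepsilon$. So the range in (b) admits a quasipolynomial approximation scheme for every $\varepsilon$.

### 1.2 Prior Work

**Algorithms below the threshold.** The closest results are [BHLLR26, CWZ26]. The latter asks whether a universal exponent can be achieved up to the threshold. Theorem 1.2(a) answers this for the Ising model in the stated range of $\varepsilon$. Galanis, Štefankovič and Zhang [GŠZ26] give a randomized sampler running in time $n^2(\log n)^{O(1)}$ for each fixed $\beta<\beta_{\mathsf{KS}}$.

**Critical mean-field models.** For the critical Sherrington–Kirkpatrick model, Du and Huang [DH26] identify the overlap scale $n^{-1/3}$ by comparison with the spherical model, and [Ope26] determines the polynomial mixing exponent. These results concern Gaussian couplings on the complete graph and are not used here.

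**Techniques.** Several ingredients have earlier sources.

- Expansions over subgraphs without leaves are the loop series of [CC06]. The Ihara zeta function was linked to the Bethe approximation in [WF09].
- Multiplying $Z_G$ by an approximate reciprocal to exclude zeros follows [BHLLR26].
- Discarding tangles comes from [Fri08, Bor20]. Counting diagrams at length scale $n^{1/3}$ is in the spirit of [FS10].
- Gaussian integrals and norm inequalities for moments over regular graphs appear in [BCP94] and [GŠV15].
- Section 5.1 adapts the comparison with an erasure channel from information percolation [AB20, PW20, MP18].

## 2 Technical Overview

### 2.1 Determinants and Branch Vertices

Put $q=d-1$, $N=dn$ and $\theta_c=q^{-1/2}$. All graphs below are multigraphs of maximum degree at most $d$. A *branch vertex* has degree at least $3$, and $b(G)$ is the number of branch vertices.

For edge weights $t$, and with $\sigma_e=\sigma_u\sigma_v$ for $e=uv$, let
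$$\Xi(G;t)=\mathbb E_\sigma\prod_e(1+t_e\sigma_e)=\sum_{H\subseteq E\text{ even}}\ \prod_{e\in H}t_e .$$
Write $\Xi(\theta)$ for its value on the random graph when all weights equal $\theta$. Then
$$Z_G(\beta)=2^n\Big(\frac{1+e^\beta}2\Big)^{N/2}\,\Xi(\theta),\qquad\theta=-\tanh(\beta/2),$$
and the threshold is $\theta=-\theta_c$.

Let $B_t$ be the weighted non-backtracking matrix. It is indexed by directed edges, and $B_t(e,e')=t_{e'}$ if $e'$ continues $e$ without reversing it. Define
$$D(t)=\det(I-B_t),\qquad \zeta(t)=D(t)^{-1/2}=\exp\sum_{j\ge1}\frac{\operatorname{tr}B_t^j}{2j},\qquad f(t)=\frac{\zeta(t)}{\zeta(t^2)}.$$
On a cycle whose weights have product $t$, we have $\zeta=1/(1-t)$ and $f=1+t$. So $f=\Xi$ on graphs without branch vertices.

**Correction.** Let $\pi$ be a set of disjoint pairs of half-edges at a vertex $v$. *Splitting* $v$ along $\pi$ replaces $v$ by a degree-$2$ vertex for each pair and a leaf for each remaining half-edge. For a graph function $h$, let $\mathsf S_{v,\pi}h$ be its value on the split graph. With the convention $(-1)!!=1$, set
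$$\mathsf R_v=\sum_\pi\frac1{(2|\pi|-1)!!}\sum_{\pi'\subseteq\pi}(-1)^{|\pi\setminus\pi'|}\mathsf S_{v,\pi'},\qquad \mathcal A_g=\sum_{S\subseteq V,\ |S|\le g}\ \prod_{v\in S}(\mathsf R_v-I).$$
Our algorithm computes $\mathcal A_gf$, which involves at most $(Cn)^g$ split graphs. We will see that $\mathcal A_gf=\Xi$ whenever $b(G)\le g$. A general second moment bound (Theorem 3.3) turns exact identities of this kind into approximate identities on the random graph.

**Extrapolation.** To reach the threshold, we bound $\Xi$ on a complex disk containing $-\theta_c$ and extrapolate from subcritical points. This bound comes from an overlap estimate, proved by comparison with critical percolation.

### 2.2 Preliminaries

**The configuration model.** From now on $G$ is generated by a uniform perfect matching of $N$ half-edges. It is simple with probability at least $c$, and it is then uniform. So it suffices to work in this model.

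**Second moments.** Give the vertices independent uniform labels $x_v=(\sigma_v,\sigma'_v)\in\{\pm1\}^2$. For a symmetric kernel $K$ on labels, put $W_K=\prod_{uv\in E}K(x_u,x_v)$. Let
$$K_{a,b,h}(x_u,x_v)=(1+h\sigma_u)(1+h\sigma_v)+a(\sigma_e+\sigma'_e)+b\,\sigma_e\sigma'_e .$$

**Lemma 2.1 (Proved in Appendix A).**

- (a) If $a\in[-\theta_c,0]$, $b\in[0,\theta_c^2]$ and $h\in\mathbb R$, then $|\mathbb EW_{K_{a,b,h}}|\le Cn^{3/2}e^{qNh^2/2}$. For $h=0$, the bound also holds conditionally on $\sigma$, or on $\sigma'$.
- (b) There is a constant $0<\theta_+\le1/(2q)$ such that $\mathbb E|\Xi(\theta)|^2\le Cn^{3/2}$ on the closed disk $\Omega$ with diameter $[-\theta_c,\theta_+]$.

The overview in [BHLLR26] describes the untruncated normalized second moment as exponentially large near $\beta_{\mathsf{KS}}$. Part (b) shows that it is in fact polynomial, so we need no such truncation.

**Coefficients.** Let $\psi$ be the Möbius map from the closed unit disk onto $\Omega$ with $\psi(0)=0$ and $\psi(1)=-\theta_c$. It has real coefficients, and
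$$|\psi(z)|\le\theta_c|z|,\qquad \operatorname{Re}(q\psi(z))\le1/2. \tag{1}$$
For a power series $P$ in $\theta$, let
$$\|P\|_k=\sum_{j\le k}\big|[z^j]P(\psi(z))\big|.$$
This seminorm is submultiplicative. By Lemma 2.1(b), Parseval's identity and Markov's inequality, with probability $1-O(n^{-1/2})$,
$$\big|[z^j]\,\Xi(\psi(z))\big|\le n\quad\text{for all }j. \tag{2}$$
We always take $1\le k\le n^{2/5}$, and write
$$L=\sqrt{k^3/n},\qquad \kappa_g=C_1L^2/g^2+n^{-1/2},$$
where $C_1=C_1(d)$ is large.

### 2.3 Proof of Theorems 1.2 and 1.3

We use three propositions. The first two hold with probability $1-O(n^{-1/2})$, simultaneously for all the parameters in their statements.

**Proposition 2.2 (Proved in Section 3).** If $L\le n^c$ and $|z|\le\exp(-C(L+\log n)/k)$, then $|\Xi(\psi(z))|\ge n^{-3}e^{-CL}$.

**Proposition 2.3 (Proved in Section 3).** If $1\le g\le n^c$ and $\kappa_g\le1/2$, then $\|\Xi-\mathcal A_gf\|_k\le2n^2\kappa_g^{g/4}$.

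**Proposition 2.4 (Proved in Section 5).** For $0<r\le c$ and complex $|t|\le0.9$,
$$\mathbb E\big|\Xi(-\theta_c(1-r)+rt)\big|\le n^C\exp(Cnr^3\log^4n).$$

*Proof of Theorem 1.3.* Take $k=\lceil n^{1/3}\log^{2/3}n\rceil$ in Proposition 2.2. Then
$$|\Xi(\theta)|\ge n^{-C}\quad\text{for all }\theta\in\Omega\text{ with }\operatorname{dist}(\theta,\partial\Omega)\ge C(\log n/n)^{1/3}. \tag{3}$$
The map $\beta\mapsto-\tanh(\beta/2)$ sends the region in the theorem into $\Omega$, at distance at least $c\delta$ from the boundary. ∎

*Proof of Theorem 1.2.* For $\theta\in(-\theta_c,0]$, let $z=\psi^{-1}(\theta)$, so that $0\le z\le e^{-c(\theta+\theta_c)}$. We estimate $\Xi(\theta)$ by the degree-$k$ Taylor polynomial of $(\mathcal A_gf)\circ\psi$, evaluated at $z$.

For each split graph, $D$ is an integer polynomial in $\theta$. It can be computed exactly in polynomial time, as can the first $k$ coefficients of $f$. The remaining arithmetic needs only polynomially many bits. The total time is $n^{2g+O(1)}$, with an absolute implied constant. By Proposition 2.3 and (2), the additive error is at most
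$$2n^2\kappa_g^{g/4}+\frac{nz^k}{1-z}. \tag{4}$$

*Part (a).* Proposition 2.2 with $k=\lfloor n^{1/3}\rfloor$ gives $\Xi(\theta)\ge n^{-4}$. Run the algorithm with
$$k=\lfloor n^{1/3-\eta/2}\rfloor,\qquad g=\Big\lceil\frac4\eta\big(7+\log_n(1/\varepsilon)\big)\Big\rceil .$$
Then $\kappa_g\le n^{-\eta}$, and (4) is $O(\varepsilon n^{-5})$.

*Part (b).* Let $r=C_2(\log n/n)^{1/3}$ and $\theta_\circ=-\theta_c(1-r)$. Choose $C_2$ so large that (3) holds on $[\theta_\circ,0]$ and that $[\theta_\circ-0.8r,0]$ covers the required range. The latter is possible because $\theta_c<0.71$.

Integrate Proposition 2.4 over $|t|=0.9$, and apply Markov's inequality and Cauchy's formula. With probability $1-1/n$,
$$|\Xi(\theta)|\le e^{\Lambda}\quad\text{for }|\theta-\theta_\circ|\le0.85r,\qquad\text{where }\Lambda=C\log^5n. \tag{5}$$

We first bound $\Xi(\theta)$ from below for real $\theta\in[\theta_\circ-0.8r,\theta_\circ]$. Let $u$ be a Möbius map from the unit disk onto the disk in (5), with $u(0)=\theta$. Then $|u^{-1}(\theta_\circ)|\le16/17$. For $|z|\le1/n$ we have $|u(z)-\theta|\le1/n$, and comparing the spin sums term by term gives $|\Xi(u(z))|\le C\,\Xi(\theta)$. Hadamard's three-circle theorem with radii $1/n$, $16/17$ and $1$, together with (3) and (5), now gives
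$$\Xi(\theta)\ge\exp(-C\log^6n).$$

Put $J=\lceil C(\log^6n+\log(1/\varepsilon))\rceil$. Interpolate $\Xi$ at the nodes $\theta_\circ+ir/(100J)$, for $1\le i\le J$. By Hermite's remainder formula and (5), the interpolation error at $\theta$ is at most
$$17e^\Lambda(81/84)^J\le\varepsilon\,\Xi(\theta)/4.$$
The absolute values of the Lagrange coefficients sum to at most $(162J)^{J-1}/(J-1)!\le C^J$.

It therefore suffices to evaluate $\Xi$ on $[\theta_\circ,0]$ with additive error $e^{-AJ}$, for a large constant $A$. By (3), this also handles inputs in $[\theta_\circ,0]$ directly. By (4), we may take $k=\lceil CJ/r\rceil$ and then $g=\lceil C'J^{3/2}/\sqrt{\log n}\rceil$, with $C'$ large. The time $n^{2g+O(1)}$ is as claimed. ∎

## 3 Reduction from Zeros and Counting to Moment Bounds

### 3.1 Input 1: tame invariants

An *invariant* $h$ assigns to each graph a power series in its edge weights. The coefficients are real, the assignment respects isomorphisms, and the following rules hold.

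1. Setting $t_e=0$ is the same as deleting $e$. Deleting a vertex of degree at most $1$ changes nothing.
2. Subdividing $e$ replaces $t_e$ by the product of the two new weights.
3. Adding a disjoint loop of weight $t$ multiplies $h$ by a fixed series $w_h(t)$ with $w_h(0)=1$.

The functions $\Xi$, $1/\Xi$, $D$, $\zeta$ and $f$ are invariants. So are products of invariants, and differences of invariants with the same $w_h$.

Let $\hat h(H)$ be the sum of those monomials of $h(H)$ that involve every edge. Then
$$h(G)=\sum_{H\subseteq E(G)}\hat h(H),$$
and $\hat h(H)=0$ if $H$ has a leaf.

**Lemma 3.1.** If $h$ is an invariant, then so is $\mathcal A_gh$, with the same $w_h$. Moreover, $\mathcal A_gf=\Xi$ on graphs with at most $g$ branch vertices.

*Proof.* If $v$ has degree at most $2$, direct inspection gives $\mathsf R_vh=h$. So only sets $S$ of branch vertices contribute to $\mathcal A_g$, and rules 2 and 3 follow.

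If $t_e=0$ and $\pi$ has a pair containing a half-edge of $e$, the alternating sum over $\pi'\subseteq\pi$ vanishes. Also, an edge ending in a leaf still ends in a leaf after splitting. These two facts give rule 1.

Applied to $\Xi$, the alternating sum selects the even subgraphs whose half-edges at $v$ are exactly those in $\pi$. A set of size $2j$ has $(2j-1)!!$ pairings, so $\mathsf R_v\Xi=\Xi$. Once every vertex is split, $f=\Xi$. Hence
$$\Xi=\prod_v\mathsf R_v\,f=\sum_S\prod_{v\in S}(\mathsf R_v-I)f,$$
which equals $\mathcal A_gf$ when $b(G)\le g$. ∎

Fix the parameters
$$\ell_0=\lfloor\tfrac1{100}\log_qn\rfloor,\qquad r_0=\lfloor\ell_0/10\rfloor,\qquad\Theta=n^{c_0},\qquad g_*=\lfloor\Theta^{1/3}\rfloor.$$
Here $c_0=c_0(d)>0$ is small enough that $\Theta^{10d}\le n^{1/100}$ and $\Theta\le1.01^{r_0}$.

A graph is *tangle-free* if no connected subgraph with at most $\ell_0$ edges has two independent cycles. A minimal offending subgraph with $e$ edges has $O(e^2)$ possible shapes, each with $O(q^e/n)$ expected copies. So $G$ is tangle-free with probability $1-O(n^{-1/2})$.

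A *skeleton* is a graph whose edges, called *lines*, have positive integer lengths $\ell_i$. It is tangle-free if the corresponding subdivision is. A line is *short* if $\ell_i\le\ell_0$, and *long* otherwise. Tangle-freeness depends only on the short lines. For a small constant $\rho_*=\rho_*(d)>0$, set
$$\rho_i=\begin{cases}(3/4)^{\ell_i}&\text{if line $i$ is short},\\ 1/\Theta&\text{if it is long and shares a vertex with a short line},\\ \rho_*&\text{otherwise}.\end{cases}$$
Deleting lines or splitting vertices preserves tangle-freeness and can only increase these radii.

An invariant $h$ is *tame* if the following holds on every tangle-free skeleton with $m$ lines, $s$ of them short. The series $h$, with one variable per line, converges on the polydisk $|t_i|<\rho_i$ and satisfies $|h|\le C^{m+1}\Theta^{2s}$ there.

**Lemma 3.2 (Proved in Appendix B).** On a tangle-free skeleton with at most $g_*$ branch vertices, $\zeta$ and $1/\Xi$ are analytic on this polydisk, with $|\zeta|\le2^m\Theta^s$ and $|1/\Xi|\le5^m$.

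Define the truncation
$$h^*(G)=\sum_{H\subseteq E(G):\ b(H)\le g_*}\hat h(H).$$
It is an invariant with the same $w_h$, and it equals $h$ when $b(G)\le g_*$.

By inclusion–exclusion, $|\hat h(H)|\le2^m\max_{H'\subseteq H}|h(H')|$. So on *every* tangle-free skeleton, Lemma 3.2 gives $|\zeta^*|\le8^m\Theta^s$ and $|(1/\Xi)^*|\le20^m$. Also $|\Xi|\le2^m$, and $|D|\le d^{2m}$ by row sums. Hence the following invariants are tame, uniformly in $g$.

| Invariant | $w_h$ | Vanishes when |
|---|---|---|
| $Q=(1/\Xi)^*$ | $1/(1+t)$ | |
| $E_0=\Xi Q-1$ | $1$ | $b\le g_*$ |
| $E_a=\zeta^*(t^a)^2D(t^a)-1$, for $a=1,2$ | $1$ | $b\le g_*$ |
| $\tilde f=\zeta^*(t)\zeta^*(t^2)D(t^2)$ | $1+t$ | |
| $\Xi-\mathcal A_g\tilde f$, for $g\le g_*$ | $1+t$ | $b\le g$ |

For the last row, note that $\tilde f=f$ when $b\le g_*$ and that splitting creates no branch vertices. On a skeleton, the coefficients in $\mathcal A_g$ have total absolute value at most $C^m$.

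### 3.2 Input 2: moment estimate

Let $h^\circ(G)$ be the sum of $\hat h(H)$ over tangle-free $H\subseteq E(G)$, with all weights equal to $\theta$. It equals $h(G)$ when $G$ is tangle-free.

**Theorem 3.3 (Proved in Section 4).** Let $G'$ be obtained from the configuration model by splitting a fixed set of at most $g_*$ vertices in a fixed way. Let $h$ be tame, with all coefficients of $w_h$ in $[-1,1]$. Then
$$\mathbb E\|h^\circ(G')\|_k^2\le n^2e^{CL}.$$
If $h$ vanishes on graphs with at most $g$ branch vertices, and $\kappa_g\le1/2$, then
$$\mathbb E\|h^\circ(G')\|_k^2\le n^2\kappa_g^{g/2}.$$

### 3.3 Proof of zero-freeness and accuracy

We work on the event that $G$ is tangle-free and (2) holds. Choose $c$ in Propositions 2.2 and 2.3 so that $n^c\le\sqrt{g_*}$. Each argument below fails with probability $O(n^{-2})$, which permits a union bound over $k$ and $g$.

*Proof of Proposition 2.2.* By Theorem 3.3 and Markov's inequality,
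$$\|Q\|_k\le n^2e^{CL},\qquad \|E_0\|_k\le n^22^{-g_*/4}\le1/4.$$
Let $Q_k$ be the degree-$k$ Taylor polynomial of $Q\circ\psi$. By (2), every coefficient of $\Xi(\psi(z))Q_k(z)$ is at most $n\|Q\|_k$ in absolute value. So for $|z|\le e^{-\delta}$,
$$|\Xi(\psi(z))Q_k(z)-1|\le\tfrac14+n^3e^{CL-\delta k}/\delta .$$
This is at most $1/2$ when $\delta=C'(L+\log n)/k$ with $C'$ large. Then $|\Xi(\psi(z))|\ge1/(2\|Q\|_k)$. ∎

*Proof of Proposition 2.3.* Theorem 3.3 and Markov's inequality give $\|\Xi-\mathcal A_g\tilde f\|_k\le n^2\kappa_g^{g/4}$.

The operator $\mathcal A_g$ involves at most $n^{2g}$ split graphs, with coefficients of total absolute value at most $n^{2g}$. By a union bound, all these graphs satisfy
$$\|\tilde f\|_k\le n^{g+2}e^{CL},\qquad \|E_1\|_k,\ \|E_2\|_k\le n^{g+2}2^{-g_*/4}.$$
As formal power series, $f=\tilde f\,(1+E_1)^{-1/2}(1+E_2)^{-1/2}$. Since $L\le g\le\sqrt{g_*}$, submultiplicativity gives
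$$\|\mathcal A_g(f-\tilde f)\|_k\le n^{Cg}2^{-g_*/4}\le n^{-g}\le\kappa_g^{g/4}.\qquad∎$$

## 4 Moment Estimates for Tame Invariants

We prove Theorem 3.3. Fix $j\le k$, and put $\theta=\psi(z)$, $\theta'=\psi(z')$ and $w=w_h$.

**Step 1: reduction to kernels.** The square of the $j$th coefficient of $h^\circ(G')$ is
$$[z^jz'^j]\sum_{U\subseteq E(G')}F(U),\qquad F(U)=\sum_{\substack{H\cup H'=U\\ H,H'\text{ tangle-free}}}\hat h(H;\theta)\hat h(H';\theta').$$
Only subgraphs $U$ with no leaves and at most $2k$ edges contribute. Such a $U$ is a disjoint union of cycles and a subdivision of a *kernel* $\Gamma$, which is a possibly empty graph of minimum degree at least $3$.

Let $\Gamma$ have $b$ vertices and $m$ lines, and put $\chi=m-b$. Then $b\le2\chi$, $m\le3\chi$ and $\chi\le2k$. Under the vanishing hypothesis, only $\chi>g/2$ contributes.

By the rules for invariants,
$$F(U)=F_\Gamma(t,t')\prod_{\text{cycle components}}\big(w(\theta^\ell)w(\theta'^\ell)-1\big),\qquad t_i=\theta^{\ell_i},\quad t_i'=\theta'^{\ell_i},$$
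where $\ell$ is the length of the cycle. The series $F_\Gamma=\sum c_{a,a'}t^at'^{a'}$ depends on the short lines and their lengths, but not on the lengths of the long lines. Its monomials have $a_i+a_i'\ge1$ for all $i$. Tameness and Cauchy's estimate give
$$|c_{a,a'}|\le C^{m+1}\Theta^{4s}\prod_i\rho_i^{-a_i-a_i'}. \tag{6}$$

**Step 2: an integral formula for subgraph counts.** Let $G'$ have $n_1\ge n-g_*$ vertices of degree $d$ and $n_2\le dg_*$ vertices of degree $2$. Write $(p)_i$ for the falling factorial. If $U$ has $e$ edges, its expected number of embeddings, counted on half-edges, is
$$\frac{\prod_{u\in\Gamma}(d)_{\deg u}}{(N-1)(N-3)\cdots(N-2e+1)}\sum_i\binom{e-m}i2^i(n_2)_i\,(dq)^{e-m-i}(n_1)_{b+e-m-i}. \tag{7}$$

On the circle $|y|=p$, define $d\nu_p=p!\,e^y\,dy/(2\pi\mathrm i\,y^{p+1})$. Let $\nu_0$ be the point mass at $0$. Then $\int y^i\,d\nu_p=(p)_i$. For $p\ge1$, Stirling's formula gives $|d\nu_p|\le C\sqrt p\,e^{-cp\phi^2}d\phi$, where $\phi=\arg y$.

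A chi-squared variable $\xi$ with $N+1$ degrees of freedom satisfies
$$\mathbb E\xi^{-e}=\frac1{(N-1)(N-3)\cdots(N-2e+1)}.$$
Integrate over $y\sim\nu_{n_1}$, $y'\sim\nu_{n_2}$ and $\xi$, and define $x$ by $qx=(dqy+2y')/\xi$. Then (7) equals $\int c_\Gamma\,(qx)^e$, where
$$c_\Gamma=y^b(dqy+2y')^{-m}\prod_{u\in\Gamma}(d)_{\deg u},\qquad|c_\Gamma|\le(C/n)^\chi .$$

We have $|\log x|\le|\arg y|+|\log(\xi/N)|+Cg_*/n$. Since $k,g_*\le\sqrt n$, for every constant $A$,
$$\int e^{Ak|\log x|}\le C_A, \tag{8}$$
where the integral is against the absolute value of the measure.

The expected contribution of $\Gamma$ is therefore $|\operatorname{Aut}\Gamma|^{-1}\int c_\Gamma\,[z^jz'^j]\Phi$, where
$$\Phi=\exp\Big(\sum_{\ell\ge1}\frac{(qx)^\ell}{2\ell}\big(w(\theta^\ell)w(\theta'^\ell)-1\big)\Big)\sum_{\ell_1,\dots,\ell_m\ge1}(qx)^{\sum_i\ell_i}F_\Gamma(t,t').$$

**Step 3: summing over lengths.** The series $\Phi$ converges for small $z,z'$. We continue it analytically to
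$$|z|,|z'|\le\varrho:=\exp(-\delta-A|\log x|),\qquad\delta=(\chi+1)/k,$$
where $A\ge1$ is a large constant. For integers $a,a'\ge0$ with $p=a+a'\ge1$, put $Y=qx\theta^a\theta'^{a'}$. By (1),
$$|Y|\le q^{1-p/2}e^{-\delta}.$$
When $p=1$ we also have $\operatorname{Re}Y\le3/4$. This follows from (1) if $|\log x|$ is small, and from the choice of $A$ otherwise.

The cycle factor equals $\prod_{a,a'}(1-Y)^{-w_aw_{a'}/2}$, where $w_a=[t^a]w$. Only the three factors with $p=2$ can be large. The product is at most $C\delta^{-3/2}\le Ck^{3/2}$ in modulus.

In the other factor, fix the short lines, their lengths and a monomial of $F_\Gamma$. The sum over the length of a long line is $Y^{\ell_0+1}/(1-Y)$. This is analytic throughout our domain, even though $|Y|$ may exceed $1$ when $p=1$. Only now do we take absolute values, using (6).

- A long line contributes at most
$$\sum_{a,a'}\rho_i^{-p}\frac{|Y|^{\ell_0+1}}{|1-Y|}\le C\rho_i^{-2}\big(q^{\ell_0}+1/\delta\big).$$
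The terms with $p\ge3$ are summable because $\Theta q^{-\ell_0/2}=o(1)$.
- A short line contributes at most
$$\sum_{\ell\le\ell_0}|qx|^\ell\sum_{a,a'}(4\theta_c\varrho/3)^{\ell p}\le Cq^{\ell_0}.$$

At most $2ds$ long lines have $\rho_i=1/\Theta$. So all powers of $\Theta$ can be charged to the short lines, at most $\Theta^{4+4d}$ to each. We have $\Theta^{4+4d}q^{\ell_0}\le n^{1/50}$. Summing over the choice of short lines gives
$$|\Phi|\le C^{\chi+1}k^{3/2}\big(1/\delta+n^{1/50}\big)^{3\chi}.$$

**Step 4: summing over kernels.** Extracting the coefficient of $z^jz'^j$ costs a factor $\varrho^{-2k}$. By (8), this integrates to at most $Ce^{2\chi}$. The kernels with a given $\chi\ge1$ satisfy
$$\sum_\Gamma|\operatorname{Aut}\Gamma|^{-1}\le\sum_{b\le2\chi}\frac{d^b(2b+2\chi-1)!!}{b!}\le(C\chi)^\chi.$$
Since $\chi\le2n^{2/5}$, their total contribution is at most
$$Ck^{3/2}\Big(\frac{C\chi}n\Big)^\chi\Big(\frac k\chi+n^{1/50}\Big)^{3\chi}\le Ck^{3/2}\Big(\frac{CL^2}{\chi^2}+n^{-1/2}\Big)^\chi .$$
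The empty kernel contributes at most $Ck^{3/2}$.

The sum over all $\chi$ is at most $Ck^{3/2}e^{CL}$. The sum over $\chi>g/2$ is at most $Ck^{3/2}\kappa_g^{g/2}$. Passing from one coefficient to $\|\cdot\|_k^2$ costs a factor $(k+1)^2$, and $Ck^{7/2}\le n^2$. ∎

## 5 Growth Estimate in the Critical Window

In this section $\theta=-\theta_c$, $0<r\le1/2$ and $\alpha=1/\log^2n$. For real edge weights in $[-1,1]$, write $\langle\cdot\rangle$ for the average over two independent Gibbs samples $\sigma,\sigma'$. Their overlap is $R=\frac1n\sum_v\sigma_v\sigma'_v$. Expressions of the form $\Xi^2\langle\cdot\rangle$ are $0$ when $\Xi=0$.

Obtain $G_0$ from $G$ by deleting each edge independently with probability $r$, and give the remaining edges weight $\theta$. Let $\Xi_0$ be its partition function.

### 5.1 Overlap bound by comparison with percolation

**Proposition 5.1.** For every integer $j\ge1$,
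$$\mathbb E\Big[\frac{\Xi_0^2\langle R^{2j}\rangle}{(1+\Xi_0)^\alpha}\Big]\le n^C\Big(\frac{Cj\log^2n}n\Big)^{2j/3}.$$

We interpolate between $G_0$ and a percolation model. Number the edges of $G$ uniformly at random. Mark each edge independently as

- *deleted*, with probability $r$;
- *hard*, with probability $(1-r)\theta^2$, in which case it also gets an independent sign $J$ with mean $\theta$;
- *free*, otherwise.

In *model $i$*, deleted edges have weight $0$. Among the first $i$ edges, hard edges have weight $J$ and free edges have weight $0$. All other edges have weight $\theta$. Let $\Xi_i$ be the partition function of model $i$.

The *pool* of model $i$ consists of the half-edges of the free edges among the first $i$. Let $P$ be its size, and let $M$ be the sum of $\sigma$ over it.

**Lemma 5.2 (Proved in Appendix A).** For all $i$ and $T\ge C$,
$$\mathbb E\big[\Xi_i^2\,\mathbf 1\{\langle M^2\rangle>TP\}\big]\le n^Ce^{-cT}.$$

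**Lemma 5.3 (Proved in Appendix B).** Perform bond percolation on $G$ with parameter at most $1/q$, and give the clusters independent uniform signs. The average $\bar\omega$ of the signs over all vertices satisfies $(\mathbb E|\bar\omega|^p)^{1/p}\le C(p/n)^{1/3}$ for all $p\ge1$.

*Proof of Proposition 5.1.* Let $\Psi=\Xi^2\langle R^{2j}\rangle(1+\Xi)^{-\alpha}$, and let $\Psi_i$ be its value in model $i$.

**Replacing one edge.** Regard $\Psi$ as a function of the weight $x\in[-1,1]$ of one edge $e$. We claim that
$$\Psi(\theta)\le\theta^2\,\mathbb E_J\Psi(J)+(1-\theta^2)\big(\Psi(0)+\theta\Psi'(0)\big). \tag{9}$$
The numerator of $\Psi$ is $\|n^{-j}\,\Xi\langle\sigma^{\otimes2j}\rangle\|^2$, the squared norm of an affine function of $x$. Also $y^{-\alpha}$ is a positive multiple of $\int_0^\infty s^{-\alpha}(y+s)^{-1}ds$. So $\Psi$ is a positive mixture of functions
$$\phi(x)=\frac{\|u+xv\|^2}{1+ax}=\phi(0)+x\phi'(0)+\|v-au\|^2\frac{x^2}{1+ax},\qquad|a|<1 .$$
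Each of these satisfies (9), because $1/(1+a\theta)\le\mathbb E_J[1/(1+aJ)]$ by Jensen's inequality. This proves the claim.

At $x=0$, differentiation gives
$$\Psi'(0)=\frac{2\Xi^2\langle R^{2j}\sigma_e\rangle}{(1+\Xi)^\alpha}-\alpha\Psi(0)\frac{\Xi}{1+\Xi}\langle\sigma_e\rangle .$$
If $e$ is a uniform pair from a pool of size $P$, the average of $\sigma_e$ is $(M^2-P)/(P(P-1))$. Since $\theta<0$ and $R^{2j}\ge0$,
$$\mathbb E_e\,\theta\Psi'(0)\le\Psi(0)\Big(\frac{2+\alpha T}{P-1}+\mathbf 1\{\langle M^2\rangle>TP\}\Big). \tag{10}$$

**Replacing all edges.** Suppose edge $i$ is not deleted. Condition on the marks and signs of the other edges. Condition also on the positions of all edges except edge $i$ and the earlier free edges. Edge $i$ is then a uniform pair from the remaining half-edges. These half-edges form the pool of model $i$ if edge $i$ is free. So (9) and (10) apply.

Let $P_i$ be the pool size in model $i$, and put
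$$\Pi(P)=\prod_{P'=2,4,\dots,P}\Big(1+\frac{2+\alpha T}{P'-1}\Big)\le N^{2+\alpha T}.$$
The loss in (10) occurs only when the pool grows by $2$. Using $\Psi_i\le\Xi_i^2$ and Lemma 5.2, we obtain
$$\mathbb E[\Pi(P_{i-1})\Psi_{i-1}]\le\mathbb E[\Pi(P_i)\Psi_i]+N^{2+\alpha T}n^Ce^{-cT}.$$
Take $T=C'j\log n$ with $C'$ large, so that $e^{-cT}\le n^{-j}$ and $N^{\alpha T}\le C^j$. Summing over $i$ gives
$$\mathbb E\Psi_0\le n^CC^j\big(\mathbb E\Psi_{N/2}+n^{-j}\big).$$

**The final model.** In model $N/2$, the only nonzero weights are $\pm1$. They sit on a bond percolation with parameter $(1-r)/q$. When $\Xi_{N/2}>0$, the products $\sigma_v\sigma'_v$ are constant on clusters, with independent uniform signs. So $R$ is distributed as $\bar\omega$.

By Hölder's and Jensen's inequalities,
$$\mathbb E\Psi_{N/2}\le\mathbb E\big[\Xi_{N/2}^{2-\alpha}\langle R^{2j}\rangle\big]\le\big(\mathbb E\,\Xi_{N/2}^2\big)^{1-\alpha/2}\big(\mathbb E|\bar\omega|^{4j/\alpha}\big)^{\alpha/2}.$$
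The first factor is at most $Cn^{3/2}$, by Lemma 2.1(a) with $a=(1-r)\theta^3$ and $b=(1-r)\theta^2$. The second is at most $(Cj/(\alpha n))^{2j/3}$, by Lemma 5.3. ∎

### 5.2 Proof of Proposition 2.4

Restore the deleted edges with weight $t$. By multilinearity, the average of the resulting partition function over the deleted set is $\Xi((1-r)\theta+rt)$. So it suffices to bound $\mathbb E\sqrt V$, where $V$ is the second absolute moment of this partition function conditional on $G_0$.

Given $G_0$, the half-edges of the deleted edges are matched uniformly. Hence
$$V=\Xi_0^2\langle\Phi\rangle,\qquad\Phi(\sigma,\sigma')=\mathbb E_{\text{matching}}\prod_{e\text{ deleted}}(1+t\sigma_e)(1+\bar t\sigma'_e).$$
For a large constant $A$, Cauchy–Schwarz gives $V\le\sqrt{V_1V_2}$, where
$$V_1=\Xi_0^2\big\langle|\Phi|^2e^{-AnrR^2}\big\rangle,\qquad V_2=\Xi_0^2\big\langle e^{AnrR^2}\big\rangle .$$
By the AM–GM inequality,
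$$\sqrt V\le V_1+V_2(1+\Xi_0)^{-\alpha}+\Xi_0+2.$$
Lemma 2.1(a) gives $\mathbb E\,\Xi_0^2\le Cn^{3/2}$. Expanding the exponential and using Proposition 5.1,
$$\mathbb E\frac{V_2}{(1+\Xi_0)^{\alpha}}\le n^C\Big(1+\sum_{j\ge1}\Big(\frac{Cnr^3\log^4n}j\Big)^{j/3}\Big)\le n^Ce^{Cnr^3\log^4n}.$$
It remains to prove $\mathbb EV_1\le n^C$.

**A product bound for $\Phi$.** For a unit vector $\xi\in\mathbb R^4$, define a function of one label $x=(\sigma,\sigma')$ by
$$\varphi(x)=\big|\xi_0+\sqrt t\,\xi_1\sigma+\sqrt{\bar t}\,\xi_2\sigma'+|t|\xi_3\sigma\sigma'\big|^2 .$$
Apply Wick's formula and polar coordinates, as in (14) and (15) of Appendix A, followed by Jensen's inequality. This gives
$$|\Phi|^2\le Cn^3\,\mathbb E_\xi\prod_{uv\text{ deleted}}\varphi(x_u)\varphi(x_v),$$
with $\xi$ uniform on the sphere. Fix $\xi$ and let $\lambda=\sqrt{1-\xi_0^2}$. The mean of $\varphi$ over labels is at most $1-\lambda^2/10$, and $|\varphi-1|\le C\lambda$.

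After averaging over the deleted set, each edge carries the nonnegative kernel $K+r(\varphi\otimes\varphi-1)$, where
$$K=K_{(1-r)\theta,\,(1-r)\theta^2,\,0}\ge c.$$
Let $\gamma$ be the empirical law of $(x_u,x_v)$ over directed edges, and let $\gamma_*=K/16$. Then
$$\sum\gamma\,\frac{\varphi\otimes\varphi-1}K\le-\frac{\lambda^2}{10}+C\lambda\|\gamma-\gamma_*\|_1\le C\|\gamma-\gamma_*\|_1^2 .$$
Write $p(\gamma)=\mathbb E[W_K;\text{ the empirical law is }\gamma]$. The inequality $1+y\le e^y$ now gives
$$\mathbb EV_1\le Cn^3\sum_\gamma p(\gamma)\exp\big(Cnr\|\gamma-\gamma_*\|_1^2-AnrR^2\big). \tag{11}$$

**Bounding $p(\gamma)$.** The law $\gamma$ determines its marginal $\nu$, the overlap $R$, and the magnetizations $m_1,m_2$ of $\sigma,\sigma'$. By the conditional form of Lemma 2.1(a) and Hoeffding's inequality,
$$p(\gamma)\le n^Ce^{-n(m_1^2+m_2^2)/4}. \tag{12}$$

For fixed labels, the matching realizes $\gamma$ with probability at most $n^Ce^{-(N/2)\mathrm{KL}(\gamma\|\nu\otimes\nu)}$. This is Stirling's formula applied to the usual count of matchings by edge types; see [BHLLR26, Appendix A.2]. Moreover,
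$$\mathrm{KL}(\gamma\|\nu\otimes\nu)-\sum\gamma\log K=\mathrm{KL}(\gamma\|\gamma_*)-2\,\mathrm{KL}(\nu\|\mathrm{unif}).$$
Pinsker's inequality and $\mathrm{KL}\le\chi^2$ therefore give
$$p(\gamma)\le n^C\exp\big(-cn\|\gamma-\gamma_*\|_1^2+N(m_1^2+m_2^2+R^2)\big). \tag{13}$$

Multiply (13) to the power $C'r$ by (12) to the power $1-C'r$, with $C'$ large. For $r\le c$ and $A=C'd$, every term in (11) is then at most $n^C$. There are at most $n^C$ terms. ∎

## A Basic Moment Estimates

*Proof of Lemma 2.1.* Let $\xi$ be a standard Gaussian vector in $\mathbb R^4$. Suppose $K(x,x')=\mathbb E[\phi(x)\phi(x')]$, where $\phi$ is linear in $\xi$. For fixed labels, Wick's formula gives
$$\mathbb E_GW_K=\frac{\mathbb E_\xi\prod_v\phi(x_v)^d}{(N-1)!!}. \tag{14}$$
For even $P\le N$ we also have
$$\frac{\mathbb E|\xi|^P}{(P-1)!!}=\frac{4\cdot6\cdots(P+2)}{(P-1)!!}\le Cn^{3/2}. \tag{15}$$
So it suffices to compare $\|\phi\|_d$, the norm over one uniform label, with $|\xi|$.

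We use Bonami's inequality [Bon70]. For independent uniform signs $s_i$ and complex coefficients $a_S$, it states that
$$\Big\|\sum_Sa_S\prod_{i\in S}s_i\Big\|_d^2\le\sum_Sq^{|S|}|a_S|^2.$$
Let $\omega=\sigma\sigma'$, which is independent of $\sigma$. For real $u,v$, we also have $\|u+v\omega\|_d^2\le2^{1-2/d}(u^2+v^2)$. Finally, $2^{1-2/d}\theta_c\le0.9$: check $d=3,4,5$ directly, and use $2/\sqrt5<0.9$ for $d\ge6$.

(a) Take
$$\phi=\xi_0(1+h\sigma)+\sqrt b\,\xi_3\omega+\mathrm i\sqrt{|a|}\,\sigma(\xi_1+\xi_2\omega).$$
The triangle inequality in $L^{d/2}$ gives
$$\|\phi\|_d^2\le\|\operatorname{Re}\phi\|_d^2+\|\operatorname{Im}\phi\|_d^2\le(1+qh^2)\xi_0^2+\xi_3^2+0.9(\xi_1^2+\xi_2^2).$$
The bound follows from (14) and (15). If $h=0$, then $|\phi|$ depends only on $\omega$, so the argument also works conditionally on $\sigma$ or $\sigma'$.

(b) The relevant kernel is $(1+\theta\sigma_e)(1+\bar\theta\sigma'_e)$. If $|\theta|\le1/q$, take
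$$\phi=\xi_0+\sqrt\theta\,\xi_1\sigma+\sqrt{\bar\theta}\,\xi_2\sigma'+|\theta|\xi_3\sigma\sigma'.$$
Bonami's inequality gives $\|\phi\|_d\le|\xi|$.

Now let $\theta\in\Omega$ with $|\theta|\ge1/q$. The disk with diameter $[-\theta_c,0]$ is described, away from $0$, by $\operatorname{Re}(-1/\theta)\ge1/\theta_c$. So for small $\theta_+$, the number $v=1/\operatorname{Re}(-1/\theta)$ lies in $(0,1.1\,\theta_c]$.

Formula (14) remains valid with $\phi=\xi_0+|\theta|\xi_3\omega+\mathrm i\sigma(u_1+u_2\omega)$, where the real variables $u_1,u_2$ have the complex Gaussian densities of variances $-\theta$ and $-\bar\theta$. In modulus, these densities are at most $C$ times the real Gaussian density of variance $v$. The estimate in (a) then applies with $v$ in place of $|a|$, since $0.9\cdot1.1<1$. ∎

*Proof of Lemma 5.2.* The event requires $T<P\le2i$, so assume $T<2i$.

Instead of modifying the first $i$ edges, modify each edge independently with probability $\lambda=2i/N$. Exactly $i$ edges are modified with probability at least $1/N$. So this change loses at most a factor $N$ for nonnegative quantities.

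The averaged two-replica kernel is $K=K_{a,b,0}$, with
$$a=(1-r)\theta(1-\lambda+\lambda\theta^2),\qquad b=(1-r)\theta^2.$$
It satisfies $c\le K\le4$. An edge joins the pool with probability $p=\lambda(1-r)(1-\theta^2)$, and $i/2\le Np\le2i$.

Inserting the factor $e^{-P}$ changes the kernel to $K-p(1-e^{-2})\le(1-p/5)K$. Inserting $e^{hM}$, for $|h|\le c$, changes it to
$$K+p\big(e^{h(\sigma_u+\sigma_v)}-1\big)\le e^{Cph^2}K_{a,b,ph}.$$
Lemma 2.1(a) therefore gives
$$\mathbb E[\Xi_i^2e^{-P}]\le n^3e^{-i/20},\qquad\mathbb E[\Xi_i^2\langle e^{hM}\rangle]\le n^3e^{Cih^2}.$$

By the first bound, the event $P\le i/40$ contributes at most $n^3e^{-i/40}\le n^3e^{-T/80}$. If $P>i/40$ and $\langle M^2\rangle>TP$, then $\langle\mathbf 1\{M^2>Ti/80\}\rangle\ge N^{-2}$, because $|M|\le N$. The second bound, with $h=\pm c\sqrt{T/i}$, shows that this contributes at most $n^Ce^{-cT}$. ∎

## B Technical Lemmata

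*Proof of Lemma 3.2.* Fix $\epsilon_0>0$ with $(1-\epsilon_0)^{-d}\le1.01$. All walks below are non-backtracking, and lengths are measured in the subdivision.

**Counting walks.** A ball of radius $r_0$ has at most one cycle. Otherwise a breadth-first tree and two further edges would violate tangle-freeness. The breadth-first tree has at most $d(g_*+1)$ leaves, so the ball has at most $Cg_*r_0$ vertices.

In a connected graph with at most one cycle, at most three walks of a given length join two given vertices. Hence at most $M:=Cg_*r_0\le1.01^{r_0}$ walks of any given length up to $r_0$ start at a given vertex. For general $\ell$, the number is at most $M\,1.01^\ell$. For $\ell\ge r_0$ this is at most $1.03^\ell$.

Decompose a walk in the skeleton into long lines and the runs of short lines before, between and after them. Runs may be empty. Give a long line weight $2\rho_i$ and a run of length $\ell$ weight $5(4/5)^\ell$. The weight of a walk is the product of these.

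The runs from a given vertex have total weight at most $W:=CM$, and $W^2=o(\Theta)$. Those longer than $r_0$ have total weight $o(1)$.

Put $W_v=W$ if $v$ meets a short line, and $W_v=5$ otherwise. This quantity is constant along a run, and it bounds the total weight of runs from $v$. For small $\rho_*$, every long line $uv$ satisfies $2\rho_iW_uW_v\le\epsilon_0/(4d)$. So the walks from a given vertex with $p\ge1$ long lines have total weight at most $(\epsilon_0/4)^p$. We conclude:

> $(\ast)$ From any vertex, the walks that contain a long line or are longer than $r_0$ have total weight at most $\epsilon_0$. All walks together have weight at most $W+\epsilon_0$.

**The bound on $\zeta$.** The coefficients of $\zeta$ are nonnegative, so we may take $t_i=\rho_i$. By $(\ast)$, the series $\sum_jB_t^j$ converges. Its diagonal entries are at most $2$ on long lines and at most $\Theta$ on short lines. These entries only decrease when we pass to a principal submatrix of $B_t$. Applying Cramer's rule repeatedly gives
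$$\zeta^2=\det(I-B_t)^{-1}\le\prod_e(I-B_t)^{-1}_{ee}\le4^m\Theta^{2s}.$$

**The bound on $1/\Xi$.** Call a cycle *tiny* if its length is at most $r_0$. By tangle-freeness, distinct tiny cycles are at distance more than $r_0$.

We prove the following by induction over subgraphs $F$ of the skeleton. We have $\Xi(F)\ne0$, and for each line $e\in F$,
$$\Big|\frac{\Xi(F)}{\Xi(F-e)}-1\Big|\le\begin{cases}4/5&\text{if $e$ lies on a tiny cycle of $F$},\\ \epsilon_0&\text{otherwise}.\end{cases}$$
This implies $|1/\Xi|\le5^m$.

Grouping even subgraphs by their component $K$ containing $e$ gives
$$\Xi(F)-\Xi(F-e)=\sum_K\Big(\prod_{i\in K}t_i\Big)\,\Xi(F-V(K)).$$
We pass from $F-e$ to $F-V(K)$ by deleting at most $d|K|$ lines, and each tiny cycle is broken only once. By induction,
$$\Big|\frac{\Xi(F-V(K))}{\Xi(F-e)}\Big|\le1.01^{|K|}\,5^{\nu(K)},$$
where $\nu(K)$ counts the tiny cycles of $F-e$ that meet $K$.

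At most one $K$ is itself a tiny cycle. It has $\nu(K)=0$ and contributes at most $0.76$.

Every other $K$ has length more than $r_0$, and it is determined by an Euler tour starting with $e$. A run of length $\ell$ meets at most $1+\ell/r_0$ tiny cycles. So the contribution of $K$ is at most the weight of its tour. By $(\ast)$, these contributions sum to at most $\epsilon_0$, which closes the induction. ∎

*Proof of Lemma 5.3.* We use an exploration process, as in [NP10]. Assume $p\le n$, since the claim is otherwise trivial, and put $\mu=(p/n)^{2/3}$.

Make each vertex a *root* independently with probability $1-e^{-\mu}$. Let $\mathcal C$ be the union of the clusters of the roots. Since $\log\cosh x\le2x(1-e^{-x})$ for $x\ge0$, Jensen's inequality gives
$$\mathbb Ee^{\mu n\bar\omega}=\mathbb E\prod_{\text{clusters }K}\cosh(\mu|K|)\le\mathbb Ee^{2\mu|\mathcal C|}.$$

Explore $\mathcal C$ from the roots. At each step, match one unmatched half-edge at a reached vertex. Let $\tau$ be the number of steps, so that $|\mathcal C|\le\tau\le N/2$. Let $O_i$ indicate that the $i$th edge is open. Let $I_i$ indicate that its far endpoint is a root or was hit earlier. If $\tau\ge t$, then
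$$t\le d\cdot\#\{\text{roots}\}+\sum_{i\le t}O_i(q-I_i). \tag{16}$$

Take $C'n\sqrt\mu\le t\le N/2$, with $C'$ large. Suppose $t/2<i\le t$ and at most $t/40$ of the earlier indicators $I_{i'}$ equal $1$. At least $i-1-t/40$ vertices have then been seen. Since $d\ge3$, they carry at least $t/3$ available half-edges. So $I_i=1$ with conditional probability at least $t/(3N)$.

By Chernoff's bound, outside an event of probability $e^{-ct^2/n}$, survival to time $t$ forces $\sum_{i\le t}I_i\ge c_1t^2/n$ for a constant $c_1>0$.

Given the past and $I_i$, the $i$th summand in (16) has mean at most $1-I_i/q$. So (16) requires either $ct^2/n$ roots or a martingale deviation of size $ct^2/n$. The Chernoff and Azuma inequalities give
$$\Pr(\tau\ge t)\le3e^{-ct^3/n^2}.$$
Hence $\mathbb Ee^{\mu n\bar\omega}\le\mathbb Ee^{2\mu\tau}\le Ce^{Cn\mu^{3/2}}=Ce^{Cp}$. By symmetry of $\bar\omega$,
$$\mathbb E|\bar\omega|^p\le\Big(\frac{Cp}{\mu n}\Big)^p=C^p\Big(\frac pn\Big)^{p/3}.\qquad∎$$
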